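\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\car}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Optimal transportation on configuration space, one atom at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Decreusefond's theorem on the quadratic
Monge-Kantorovitch problem between point processes: if the first
process is regular and the optimal cost is finite, the optimal measure
is unique and is carried by the graph of a map. The argument moves a
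single atom along a line, and is the same for finite and infinite
configurations. In both cases the map derives from a $c$-concave
function. This function is measurable for finite point processes, but
it cannot always be chosen measurable for a Poisson process on the line.
\end{abstract}
\maketitle

\section{Introduction}

Optimal transportation began with Monge's question on the cheapest way
to displace a heap of earth. Kantorovitch turned it into a linear
problem: among the probability measures with two prescribed marginals,
find one which minimizes the integral of a cost. For the quadratic cost
on $\R^k$ and an absolutely continuous first marginal, the solution is
unique and is carried by the graph of the gradient of a convex function
(see \cite{Bre91,Vil03}). Feyel and \"Ust\"unel \cite{FU04} extended
this to the Wiener space, where the cost is infinite for most pairs of
points.

Decreusefond \cite{Dec08} obtained the analogous result for point
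processes, the cost between two configurations being that of the best
matching of their atoms. His proof, the only one we know of, has two
stages. When finitely many atoms are random, he identifies
configurations with symmetric vectors and differentiates a $c$-concave
potential. For infinite configurations, he follows \cite{FU04}. He
conditions on the atoms outside a compact set, shows by measurable
selection that the conditional measures are still optimal, applies the
first stage to them, and lets the compact set grow.

Our aim is to reach the conclusion directly. Fix all the atoms but one.
Optimality forces the partner of the free atom to be a monotone
function, possibly multivalued, of its position. On a line, such a
function has only countably many jumps, and a regular process does not
see them. Hence every atom has only one possible partner. We need no
potential, no conditional transportation problem and no limit over
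compact sets. The only result of transportation theory that we use is
Kantorovitch duality.

Several of the ingredients are classical. Extracting a monotone set from
a maximizing sequence of the dual problem is the usual route to cyclical
monotonicity (see \cite{AP03,AGS08}). That monotone relations are
single-valued at most points goes back to Zarantonello \cite{Zar73}.
Transport maps were obtained from monotonicity, without potentials, by
Cuesta and Matr\'an \cite{CM89} in Hilbert spaces and by Champion and
De Pascale \cite{CDP14} in finite dimension. Freezing most of the
variables is already the idea of \cite{FU04,Dec08}. Our contribution is
to observe that the inequality between two pairs of configurations
passes to a single atom, and that this suffices.

The paper is organized as follows. Section~\ref{sec:prelim} contains the
consequence of duality that we need and our hypothesis, which is implied
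by those of \cite{Dec08}. Section~\ref{sec:wass} contains the one-atom
argument. In Section~\ref{sec:locfin}, we deduce the main theorem,
Theorem 5.2 of \cite{Dec08}, and then write the map as a gradient, which
is done in \cite{Dec08} when finitely many atoms are random.
Section~\ref{sec:finite} recovers Theorem 4.3 of \cite{Dec08} on finite
point processes. The numbering is that of the arXiv version of
\cite{Dec08}.

\section{Preliminaries}
\label{sec:prelim}

Let $Y$ be a Polish space, $c:Y\times Y\to[0,+\infty]$ a lower
semi-continuous function and $\mu$, $\nu$ two probability measures on
$Y$. Let $\Sigma(\mu,\nu)$ be the set of probability measures on
$Y\times Y$ with marginals $\mu$ and $\nu$, and put
\begin{equation*}
  \T_c(\mu,\nu)=\inf_{\gamma\in\Sigma(\mu,\nu)}\int c\dd\gamma .
\end{equation*}
The duality theorem \cite[Theorem 1.3]{Vil03} states that this infimum
is attained, and that it is the supremum of $\int F\dd\mu+\int G\dd\nu$
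over the bounded continuous functions $F$, $G$ such that
$F(\eta)+G(\omega)\le c(\eta,\omega)$ everywhere. A minimizer is called
an optimal measure.

\begin{lemma}
\label{lem:S}
Assume that $\T_c(\mu,\nu)$ is finite. There is a Borel set
$S\subset\{c<+\infty\}$ which carries every optimal measure and such
that, for $(\eta,\omega)$ and $(\eta',\omega')$ in $S$,
\begin{equation}
\label{eq:swap}
  c(\eta,\omega)+c(\eta',\omega')\le c(\eta,\omega')+c(\eta',\omega).
\end{equation}
Moreover, there are real functions $F_n$ such that, for
$(\eta,\omega)\in S$ and $\theta\in Y$,
\begin{equation}
\label{eq:limsup}
  \limsup_{n\to\infty}\bigl(F_n(\theta)-F_n(\eta)\bigr)
  \le c(\theta,\omega)-c(\eta,\omega).
\end{equation}
\end{lemma}
\begin{proof}
Choose pairs $(F_n,G_n)$ within $2^{-n}$ of the dual supremum. Let $S$
be the set where $c(\eta,\omega)$ is finite and is the limit of
$F_n(\eta)+G_n(\omega)$. For any optimal measure, the non-negative
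series $\sum_n\bigl(c(\eta,\omega)-F_n(\eta)-G_n(\omega)\bigr)$ is
integrable, so $S$ has full measure. It remains to let $n$ go to
infinity in
\begin{gather*}
  F_n(\eta)+G_n(\omega)+F_n(\eta')+G_n(\omega')
  \le c(\eta,\omega')+c(\eta',\omega),\\
  F_n(\theta)-F_n(\eta)\le c(\theta,\omega)-F_n(\eta)-G_n(\omega).
  \qedhere
\end{gather*}
\end{proof}

From now on, $X=\R^k$, with canonical basis $e_1,\dots,e_k$, and
$Y=\Gamma_X$ is the Polish space of integer-valued Radon measures on
$X$, with the vague topology. We write $\eta=\sum_{x\in\eta}\eps_x$,
counting multiplicities. A configuration without multiple atoms is
called simple. Let $V_0(X)$ be the set of smooth compactly supported
vector fields. The flow of $v\in V_0(X)$ moves the atoms of $\eta$, and
we denote by $({\mathcal V}^v_t)^*\eta$ the configuration at time $t$.

The reduced Campbell measure of $\mu$ is the measure on
$\Gamma_X\times X$ given by
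\begin{equation*}
  C_\mu(N)=\int\sum_{x\in\eta}\car_N(\eta-\eps_x,\,x)\dd\mu(\eta).
\end{equation*}
It is $\sigma$-finite, since $\{\xi:\xi(\Lambda)<n\}\times\Lambda$ has
mass at most $n$ for any compact $\Lambda$. Our only assumption is that
the position of an atom, given all the others, is absolutely continuous,
in the following sense.

\begin{hyp}
\label{hyp}
We have $C_\mu(N)=0$ for every Borel set $N\subset\Gamma_X\times X$
whose sections $N_\xi=\{x:(\xi,x)\in N\}$ are all Lebesgue negligible.
\end{hyp}

The law of a finite point process is called regular if, given that there
are $n$ atoms, these atoms listed in a uniformly random order have a
density on $X^n$.

\begin{lemma}
\label{lem:hyp}
Each of the following conditions implies Hypothesis~\ref{hyp}.
\begin{enumerate}[i)]
\item $\mu$ is the law of a regular finite point process.
\item $X$ is covered by countably many compact sets $\Lambda$ such that
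  the conditional law of $\eta|_\Lambda$ given $\eta|_{\Lambda^c}$ is
  almost surely regular.
\item $\mu$ is carried by simple configurations and is quasi-invariant
  under $({\mathcal V}^v_t)^*$ for all $v\in V_0(X)$ and $t\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be a Borel set with negligible sections. For fixed $\zeta$ and
$i\le n$, the set of $(x_1,\dots,x_n)$ such that
$(\zeta+\sum_{l\ne i}\eps_{x_l},\,x_i)\in N$ is negligible, by Fubini's
theorem. This settles i), with $\zeta=0$, and ii), with
$\zeta=\eta|_{\Lambda^c}$.

For iii), take concentric open balls $B_r\subset B_{2r}\subset B_{3r}$
with rational center and radii. For $\|h\|<r$, set
\begin{equation*}
  A_h=\{\xi+\eps_{x+h}:\ (\xi,x)\in N,\ x\in B_r,\ \xi(B_{3r})=0\}.
\end{equation*}
A configuration $\xi+\eps_z$ with $z\in B_{3r}$ belongs to $A_h$ only if
$z-h\in N_\xi$, hence only for a negligible set of $h$. By Fubini's
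theorem, $\mu(A_h)=0$ for some $h$. Now $A_h$ is the image of $A_0$ by
the flow at time $1$ of a field supported in $B_{3r}$ and equal to $h$
on $B_{2r}$. Thus $\mu(A_0)=0$. This concludes the proof, because each
atom of a simple configuration lies in one of the countably many $B_r$
and is alone in $B_{3r}$.
\end{proof}

In \cite{Dec08}, regularity is defined by i) and is used for infinite
configurations in the form ii), while iii) is part of the standing
hypothesis. The processes considered there therefore satisfy
Hypothesis~\ref{hyp}. We assume nothing on $\nu$.

\section{Wasserstein distance}
\label{sec:wass}

Let $d(x,y)=\frac12\|x-y\|^2$. A matching of $\eta$ and $\omega$ is an
element $\beta$ of $\Gamma_{X\times X}$ with marginals $\eta$ and
$\omega$. The cost $c(\eta,\omega)$ is the infimum of $\int d\dd\beta$
over all matchings, and is $+\infty$ if there is none. By
\cite[Lemma 4.1]{RS99}, $c$ is lower semi-continuous and the infimum is
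attained whenever it is finite. The Wasserstein distance is
$\T_c(\mu,\nu)^{1/2}$. In this section, we assume that it is finite and
we fix the set $S$ of Lemma~\ref{lem:S}.

Adding the pair $(x,y)$ to a matching of $\xi$ and $\varpi$ shows that
\begin{equation}
\label{eq:add}
  c(\xi+\eps_x,\,\varpi+\eps_y)\le c(\xi,\varpi)+d(x,y).
\end{equation}
Removing it shows that equality holds if $(x,y)$ is an atom of an
optimal matching of $\xi+\eps_x$ and $\varpi+\eps_y$.

\begin{defn}
For $\xi\in\Gamma_X$, let $M_\xi$ be the set of $(x,y)\in X\times X$ for
which there exists $\varpi$ such that $(\xi+\eps_x,\,\varpi+\eps_y)\in S$
and equality holds in \eqref{eq:add}. We then say that $y$ is a partner
of $x$ in the environment $\xi$.
\end{defn}

\begin{lemma}
\label{lem:monotone}
If $(x,y)$ and $(x',y')$ belong to $M_\xi$, then
$(x-x')\cdot(y-y')\ge0$.
\end{lemma}
\begin{proof}
Let $\varpi$ and $\varpi'$ be given by the definition. By
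\eqref{eq:swap} and \eqref{eq:add},
\begin{align*}
  c(\xi,\varpi)+d(x,y)&+c(\xi,\varpi')+d(x',y')\\
  &\le c(\xi+\eps_x,\,\varpi'+\eps_{y'})+c(\xi+\eps_{x'},\,\varpi+\eps_y)\\
  &\le c(\xi,\varpi')+d(x,y')+c(\xi,\varpi)+d(x',y).
\end{align*}
Cancel the finite terms $c(\xi,\varpi)$ and $c(\xi,\varpi')$, and expand
the squares.
\end{proof}

For $1\le j\le k$, with the conventions $\sup\emptyset=-\infty$ and
$\inf\emptyset=+\infty$, set
\begin{align*}
  \tau_j^-(\xi,x)&=\sup\{y_j:\ (x-te_j,\,y)\in M_\xi,\ t>0\},\\
  \tau_j^+(\xi,x)&=\inf\{y_j:\ (x+te_j,\,y)\in M_\xi,\ t>0\}.
\end{align*}
By Lemma~\ref{lem:monotone}, any partner $y$ of $x$ satisfies
\begin{equation}
\label{eq:sandwich}
  \tau_j^-(\xi,x)\le y_j\le\tau_j^+(\xi,x).
\end{equation}
We call $(\xi,x)$ a jump if $x$ has a partner in the environment $\xi$
and $\tau^-_j(\xi,x)<\tau_j^+(\xi,x)$ for some $j$. If $(\xi,x)$ is not
a jump, the only possible partner of $x$ is
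\begin{equation*}
  \tau(\xi,x):=\bigl(\tau_1^-(\xi,x),\dots,\tau_k^-(\xi,x)\bigr).
\end{equation*}

\begin{lemma}
\label{lem:jumps}
Under Hypothesis~\ref{hyp}, for $\mu$-almost every $\eta$, there is no
$x\in\eta$ such that $(\eta-\eps_x,\,x)$ is a jump.
\end{lemma}
\begin{proof}
For $j\le k$ and $q$ rational, let $N$ be the set of $(\xi,x)$ such that
$x$ has a partner and $\tau_j^-(\xi,x)<q<\tau_j^+(\xi,x)$. These
countably many sets cover the jumps, so it is enough to show that
$C_\mu(N)=0$.

Since $S$ and $c$ are Borel, the set where $x$ has a partner and the
sets $\{\tau_j^->a\}$, $\{\tau_j^+<a\}$, $a\in\R$, are projections of
Borel sets. Such projections are measurable for the completion of any
$\sigma$-finite Borel measure \cite[Theorem 21.10]{Kec95}. Hence $N$ is
$C_\mu$-measurable.

A line directed by $e_j$ contains at most two points of $N_\xi$. Indeed,
if it contained $x$, $x'$, $x''$ in this order, a partner $y'$ of $x'$
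would satisfy
\begin{equation*}
  q<\tau_j^+(\xi,x)\le y'_j\le\tau_j^-(\xi,x'')<q .
\end{equation*}
By Fubini's theorem, every Borel subset of $N$ has negligible sections,
and is therefore $C_\mu$-negligible. Thus $C_\mu(N)=0$.
\end{proof}

\section{Locally finite point processes}
\label{sec:locfin}

We can now prove the main theorem. The number of atoms may be finite or
infinite.

\begin{theorem}
\label{thm:main}
Assume that $\mu$ satisfies Hypothesis~\ref{hyp} and that
$\T_c(\mu,\nu)$ is finite. Then there is a unique optimal measure
$\gamma$, and there is a Borel map $T$, unique up to $\mu$-negligible
sets, such that
\begin{equation*}
  \gamma=(\Id\otimes T)^*\mu .
\end{equation*}
For $\mu$-almost every $\eta$, the only optimal matching of $\eta$ and
$T(\eta)$ is the one which joins each $x\in\eta$ to
$\tau(\eta-\eps_x,\,x)$.
\end{theorem}
\begin{proof}
Let $\eta$ be as in Lemma~\ref{lem:jumps}, let $(\eta,\omega)\in S$, and
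let $\beta$ be an optimal matching of $\eta$ and $\omega$. Each atom
$(x,y)$ of $\beta$ belongs to $M_{\eta-\eps_x}$, so
$y=\tau(\eta-\eps_x,\,x)$ by \eqref{eq:sandwich}. Thus $\beta$ is
determined by $\eta$, and so is
\begin{equation*}
  \omega=\sum_{x\in\eta}\eps_{\tau(\eta-\eps_x,\,x)}=:T(\eta).
\end{equation*}
An optimal measure exists, and every optimal measure is carried by $S$.
Its conditional law given $\eta$ is therefore, almost surely, the Dirac
mass at $T(\eta)$. This shows that $T$ has a Borel version, and that the
optimal measure and the map are unique.
\end{proof}

We turn to the description of $T$ as a gradient. A function
$F:\Gamma_X\to[-\infty,+\infty]$ is $c$-concave if
$F=\inf_{l\in I}\bigl(c(\cdot,\omega_l)+a_l\bigr)$ for some family of
configurations $\omega_l$ and real numbers $a_l$. Its $c$-super-gradient
$\partial^cF$ is the set of $(\eta,\omega)$ such that $F(\eta)$ and
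$c(\eta,\omega)$ are finite and
\begin{equation*}
  F(\theta)\le F(\eta)+c(\theta,\omega)-c(\eta,\omega)
  \quad\text{for all }\theta .
\end{equation*}
We use the gradient of \cite{AKR98}: $F$ is differentiable at $\eta$ if
$F(\eta)$ is finite and there are vectors $\nabla^\Gamma_xF(\eta)$,
$x\in\eta$, such that
\begin{equation*}
  \frac{\mathrm d}{\mathrm dt}F\bigl(({\mathcal V}^v_t)^*\eta\bigr)\Big|_{t=0}
  =\sum_{x\in\eta}\nabla_x^\Gamma F(\eta)\cdot v(x)
  \quad\text{for all }v\in V_0(X).
\end{equation*}
These definitions do not require $F$ to be measurable.

The cost $c(\zeta+\sum_{i\le n}\eps_{z_i},\,\omega)$ is the infimum of
$c(\zeta,\varpi)+\sum_id(z_i,y_i)$ over the decompositions
$\omega=\varpi+\sum_i\eps_{y_i}$. Hence, if $F$ is $c$-concave,
\begin{equation}
\label{eq:phi}
  \varphi_{\zeta,n}(z)=\frac12\|z\|^2
  -F\Bigl(\zeta+\sum_{i=1}^n\eps_{z_i}\Bigr),\qquad z\in X^n,
\end{equation}
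is a supremum of affine functions, so it is convex and lower
semi-continuous. Recall that a convex function is differentiable at any
point where it is finite and has finite two-sided partial derivatives
\cite[Theorem 25.2]{Roc70}.

\begin{theorem}
\label{thm:potential}
Under the assumptions of Theorem~\ref{thm:main}, there is a $c$-concave
function $F$ such that $S\subset\partial^cF$. For $\mu$-almost every
$\eta$, this function is differentiable at $\eta$, with
$\nabla_x^\Gamma F(\eta)=x-\tau(\eta-\eps_x,\,x)$. In particular,
\begin{equation}
\label{eq:gradient}
  T(\eta)=\sum_{x\in\eta}\eps_{x-\nabla^\Gamma_xF(\eta)} .
\end{equation}
\end{theorem}
\begin{proof}
The construction is a variant of the usual one (see
\cite{Rus96,ST09,BGMS09}). Since matchings can be composed and
$d(x,z)\le2d(x,y)+2d(y,z)$, being at finite cost is an equivalence
relation. Let $D$ be the first projection of $S$, which has full
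$\mu$-measure. Choose one element of $D$ in each class which meets $D$,
and let $\bar\eta$ be the element chosen in the class of $\eta$. For
$\eta\in D$, set
\begin{equation*}
  H(\eta)=\limsup_{n\to\infty}\bigl(F_n(\eta)-F_n(\bar\eta)\bigr).
\end{equation*}
This is finite, by \eqref{eq:limsup} applied at $\bar\eta$ and at
$\eta$. For $(\eta,\omega)\in S$ and $\theta\in D$, we have
\begin{equation*}
  H(\theta)\le H(\eta)+c(\theta,\omega)-c(\eta,\omega).
\end{equation*}
Indeed, this follows from \eqref{eq:limsup} if $\bar\theta=\bar\eta$,
and otherwise $c(\theta,\omega)=+\infty$. For any $\theta\in\Gamma_X$,
define $F(\theta)$ as the infimum of the right-hand side over
$(\eta,\omega)\in S$. Then $F$ is $c$-concave and equals $H$ on $D$,
whence $S\subset\partial^cF$.

Together with \eqref{eq:add}, this inclusion gives, for $(x,y)\in M_\xi$
and $z\in X$,
\begin{equation}
\label{eq:subgradient}
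  F(\xi+\eps_z)\le F(\xi+\eps_x)+d(z,y)-d(x,y).
\end{equation}
In other words, $y$ is a subgradient of $\varphi_{\xi,1}$ at $x$. The
slopes of a convex function increase along a line. So, at a point $x$
which has a partner, the left and right derivatives of $\varphi_{\xi,1}$
in the direction $e_j$ lie between $\tau_j^-(\xi,x)$ and
$\tau_j^+(\xi,x)$.

Let $\eta\in D$ be as in Lemma~\ref{lem:jumps} and let $v\in V_0(X)$.
Write $\eta=\zeta+\sum_{i\le n}\eps_{x_i}$, where the $x_i$ are the
atoms in the support of $v$. Each $x_i$ has a partner and gives no jump.
Hence $\varphi_{\zeta,n}$ has finite partial derivatives at
$(x_1,\dots,x_n)$. It is thus differentiable there, with gradient
$\bigl(\tau(\eta-\eps_{x_i},\,x_i)\bigr)_{i\le n}$. The flow of $v$
leaves $\zeta$ fixed, and the chain rule completes the proof.
\end{proof}

\begin{rem}
Atoms are treated separately, so some of them may be deterministic. Let
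$\eta$ be a regular point process in a compact set $\Lambda$, let
$\zeta$ be a fixed configuration in $\Lambda^c$, and let $\mu$ be the
law of $\eta+\zeta$. Hypothesis~\ref{hyp} then holds for the subsets of
$\Gamma_X\times\Lambda$, so almost surely no atom of $\eta$ gives a
jump. If $\T_c(\mu,\nu)$ is finite, the proof above shows that
$F(\cdot+\zeta)$ is almost surely differentiable. For any of its
super-gradients $\omega$, a pair $(x,y)$ of an optimal matching of
$\eta+\zeta$ and $\omega$, with $x\in\eta$, satisfies
\eqref{eq:subgradient} for $\xi=\eta+\zeta-\eps_x$ and $z\in\Lambda$.
Almost surely, $x$ is a density point of $\Lambda$, so
$y=x-\nabla^\Gamma_xF(\eta+\zeta)$. This is Theorem 4.2 of \cite{Dec08}.
\end{rem}

\subsection{Example: a Poisson process without measurable potential}

The construction of $F$ may involve uncountably many choices. Costs with
infinite values are known to obstruct measurable potentials in abstract
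examples (see \cite{ST09,BGMS09}). We show that this also happens here.
The example is not used elsewhere.

Let $X=\R$ and let $\mu$ be the Poisson measure with Lebesgue intensity.
Take a smooth function $g\ne0$ with support in $(1,2)$ and $|g''|<1$.
Set
\begin{equation*}
  f(x)=\sum_{l\ge0}g(2^{-l}x),\qquad t=\Id+f',\qquad
  \Lambda_n=(1,2^n).
\end{equation*}
Then $f'$ is square integrable and $t$ is an increasing bijection which
preserves each $\Lambda_n$. Let $\nu$ be the law of
$\sum_{x\in\eta}\eps_{t(x)}$ under $\mu$.

\begin{theorem}
For these measures, $\T_c(\mu,\nu)$ is finite and no function $F$
satisfying the conclusions of Theorem~\ref{thm:potential} is
$\mu$-measurable.
\end{theorem}
\begin{proof}
Joining each $x$ to $t(x)$ has mean cost $\frac12\int f'^2$. To see that
this is optimal, put $f_n=f\car_{\Lambda_n}$ and
$w_n(y)=\min_x\bigl(d(x,y)+f_n(x)\bigr)$. By convexity, the minimum is
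attained where $x+f_n'(x)=y$. Hence $w_n$ vanishes outside $\Lambda_n$,
and $w_n\circ t=f+\frac12f'^2$ on $\Lambda_n$. Since
$w_n(y)-f_n(x)\le d(x,y)$, we have
$c(\eta,\omega)\ge\int w_n\dd\omega-\int f_n\dd\eta$. Taking
expectations gives $\T_c(\mu,\nu)\ge\frac12\int_{\Lambda_n}f'^2$ for
every $n$, as required. By Theorem~\ref{thm:main}, the conclusions of
Theorem~\ref{thm:potential} then mean that
$\nabla_x^\Gamma F(\eta)=-f'(x)$ almost surely.

Suppose that $F$ is measurable. Given $\eta|_{\Lambda_n^c}=\zeta$ and
$\eta(\Lambda_n)=m$, the atoms $z_1,\dots,z_m$ in $\Lambda_n$ are
independent and uniform. For almost every $\zeta$, the convex function
$\varphi_{\zeta,m}$ is finite almost everywhere on $\Lambda_n^m$, hence
locally Lipschitz there. So $F(\zeta+\sum_l\eps_{z_l})+\sum_lf(z_l)$,
whose gradient vanishes almost everywhere, is constant on $\Lambda_n^m$.
Each $f(z_l)$ has the law of $g(U)$, with $U$ uniform on $(1,2)$. For
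$s\ne0$, we have $\rho:=|\E\,e^{\mathrm{i}sg(U)}|<1$, and
\begin{equation*}
  \bigl|\E\,e^{\mathrm{i}sF}\bigr|\le\E\,\rho^{\,\eta(\Lambda_n)}
  =e^{-(1-\rho)(2^n-1)}\xrightarrow[n\to\infty]{}0 .
\end{equation*}
The characteristic function of the almost surely finite variable $F$
thus vanishes outside $0$, which contradicts its continuity.
\end{proof}

\section{Finite point processes}
\label{sec:finite}

Let $\mu$ be the law of a finite point process and set
$p_n=\mu(\eta(X)=n)$. We denote by $\mu_n$ and $\nu_n$ the measures
$\mu$ and $\nu$ conditioned on having $n$ atoms. Terms with $p_n=0$ are
omitted from the sums below. Our $\T_c$ is the optimal cost, which is
written $\T_c^2$ in Theorem 4.3 of \cite{Dec08}.

\begin{theorem}
\label{thm:finite}
Let $\mu$ be the law of a regular finite point process and let $\nu$ be
a probability measure on $\Gamma_X$. Then $\T_c(\mu,\nu)$ is finite if
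and only if
\begin{enumerate}[(a)]
\item $\nu(\omega(X)=n)=p_n$ for every $n\ge0$, and
\item $\sum_{n\ge1}p_n\,\T_c(\mu_n,\nu_n)$ is finite.
\end{enumerate}
In that case, $\T_c(\mu,\nu)$ equals this sum. The unique optimal
measure is $(\Id\otimes T)^*\mu$, where $T$ is given by
\eqref{eq:gradient} for a $c$-concave function $F$ which is Borel on the
set of finite configurations. Any two $c$-concave functions which
satisfy \eqref{eq:gradient} almost surely have almost surely the same
gradient.
\end{theorem}
\begin{proof}
A measure $\gamma\in\Sigma(\mu,\nu)$ of finite cost is carried by
$\{\eta(X)=\omega(X)\}$. Hence (a) holds and $\gamma=\sum_np_n\gamma_n$
with $\gamma_n\in\Sigma(\mu_n,\nu_n)$. Conversely, under (a), every such
sum belongs to $\Sigma(\mu,\nu)$. Minimizing term by term gives the
criterion and the value of $\T_c(\mu,\nu)$.

Theorems~\ref{thm:main} and \ref{thm:potential} apply by
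Lemma~\ref{lem:hyp}. The function $F$ is Borel on the configurations
with $n$ atoms because $\varphi_{0,n}$ is lower semi-continuous.

Finally, let $F$ be any $c$-concave function which satisfies
\eqref{eq:gradient} at a simple configuration
$\eta=\sum_{i\le n}\eps_{x_i}$, and put
$y_i=x_i-\nabla^\Gamma_{x_i}F(\eta)$. The function $\varphi_{0,n}$ is
convex and symmetric, with gradient $y=(y_i)$ at $x=(x_i)$. For any
permutation $\sigma$ of the $n$ atoms,
\begin{equation*}
  0=\varphi_{0,n}(\sigma x)-\varphi_{0,n}(x)\ge y\cdot(\sigma x-x),
\end{equation*}
that is, $\|x-y\|\le\|\sigma x-y\|$. So the pairs $(x_i,y_i)$ form an
optimal matching of $\eta$ and $T(\eta)$. By Theorem~\ref{thm:main},
this matching is almost surely unique, and it determines the gradient.
\end{proof}

\begin{rem}
The uniqueness of $F$ stated in \cite{Dec08} has to be understood as the
uniqueness of its gradient. Adding a function of $\eta(X)$ to $F$
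affects neither $c$-concavity nor \eqref{eq:gradient}.
\end{rem}

\end{document}
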